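\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\eq}[2]{\alpha^{\mathrm{eq}}(#1,#2)}

\title{Equal-Pay Contracts via Threshold Greedy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit equal-pay contracts, in which a principal offers one common share of
the reward to every agent she hires. Feldman, Gal-Tzur, Ponitka and Schlesinger
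proved that for submodular rewards and combinatorial actions, the best such
contract can be approximated within a constant factor in polynomial time. Their
proof combines a two-level distorted greedy algorithm, subset stability, a
doubling lemma, a reduction that isolates large agents, and a single-agent FPTAS.
We give a self-contained proof that uses three short inequalities about
equilibria, a threshold greedy algorithm, and a grid of payments. The
approximation factor is $608$, and it holds in every equilibrium of the returned
contract.

We also give short proofs of two of their results for XOS rewards. One is the
query lower bound, whose inapproximability factor we raise from
$\Omega(n^{1/7})$ to $\Omega(\sqrt{n/\log n})$, where $n$ is the number of
agents. The other is the $\Theta(\log n/\log\log n)$ bound on the price of
equality.
\end{abstract}

\section{Introduction}

A principal who cannot see what her agents do can still motivate them by
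promising each a share of the reward. The most profitable shares may differ
widely between agents, and many employers are not free to pay in this way.
Feldman, Gal-Tzur, Ponitka and Schlesinger~\cite{FGPS} therefore study
\emph{equal-pay} contracts, whose non-zero shares all coincide. They ask how well
the best such contract can be approximated, and how much profit the restriction
costs. The purpose of this paper is to give a simpler proof of their
approximation theorem.

\paragraph{Multi-Agent Combinatorial-Actions Model.}
In the model of~\cite{DEFK25}, each of $n$ agents picks a subset of his own costly
actions. The union $S$ of these subsets makes a project succeed with probability
$f(S)$. On success agent $i$ receives a share $\alpha_i$ of a unit reward, and
the principal keeps the rest. The agents play a pure Nash equilibrium.
Section~\ref{sec:model} has the definitions.

\subsection{Our Results}

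\paragraph{Algorithms and Hardness.}
Our primary contribution is a new proof of Main Theorem~1 of~\cite{FGPS}, in the
following form.

\begin{maintheorem}[Constant Approximation for Submodular Rewards;
Theorem~\ref{thm:main}]\label{mt:A}
For submodular rewards, a deterministic polynomial-time algorithm with value and
demand queries finds an equal-pay contract that earns, in every equilibrium, at
least $1/608$ of the optimal equal-pay profit. With binary actions it needs only
value queries.
\end{maintheorem}

The whole proof is in Sections~\ref{sec:model} and~\ref{sec:approx}, and it
invokes no earlier result on contracts or on submodular maximization. We have not
optimized the constant. For comparison, the constants in the proof of~\cite{FGPS}
multiply to about $2.4\cdot10^8$.

The last two sections are supplements. The first shortens and strengthens Main
Theorem~3 of~\cite{FGPS}, which is proved there with the factor $\Omega(n^{1/7})$.

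\begin{maintheorem}[Hardness for XOS Rewards; Theorem~\ref{thm:xos}]\label{mt:B}
For XOS rewards, every algorithm with polynomially many value and demand queries
has approximation ratio $\Omega(\sqrt{n/\log n})$, both for equal-pay and for
unconstrained contracts.
\end{maintheorem}

\paragraph{Price of Equality.}
The second supplement reproves Main Theorem~4 of~\cite{FGPS}. It concerns the
worst-case ratio between the optimal unconstrained and equal-pay profits.

\begin{maintheorem}[Price of Equality; Proposition~\ref{prop:lower} and
Theorem~\ref{thm:poe}]\label{mt:C}
The price of equality is $O(\log n/\log\log n)$ for XOS rewards with
combinatorial actions, and $\Omega(\log n/\log\log n)$ already for additive
rewards with binary actions.
\end{maintheorem}

We do not revisit Main Theorem~2 of~\cite{FGPS}, the NP-hardness result for
matroid rank functions, whose proof is already a short reduction.

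\subsection{Our Techniques}

\paragraph{Constant Approximation (Main Theorem~\ref{mt:A}).}
The proof in~\cite{FGPS} applies a reduction from~\cite{DEFK25}, after which
either one agent is paid or no agent contributes much of the reward. The first
case is delegated to the FPTAS of~\cite{DEFK25}. In the second, the distorted
greedy algorithm of~\cite{HFWK} is nested inside itself to approximately maximize
reward minus price over profiles with few agents. The result is pruned to be
\emph{subset-stable}, meaning that no agent wants to drop any set of his actions.
It is then thinned by another greedy algorithm and passed to a doubling lemma.

Two changes remove most of these steps. First, the profile $U$ that we compute
need not be stable for any agent. If its agents are paid $\tau$ each, then every
equilibrium has reward at least $f(U)-c(U)/\tau$, where $c(U)$ is the total cost.
So it is enough to have the single inequality $c(U)\le\sigma f(U)$ for some
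$\sigma$ a little below $\tau$. This inequality is automatic if we accept an
action only when its cost is at most $\sigma$ times its marginal reward. We run
the ordinary greedy algorithm over agents with this acceptance rule.

Second, we split cases by the number of agents that the optimal contract pays,
which requires no reduction. The greedy algorithm handles two or more paid
agents, however large their contributions are. For one paid agent, it suffices to
guess the principal's share within a constant factor.

\paragraph{Hardness (Main Theorem~\ref{mt:B}).}
We keep the three-term hidden-team construction of~\cite{FGPS}, but give the
hidden actions unit weight and draw the hidden agents independently. A single
Chernoff bound then covers value queries, demand queries and the output.

\paragraph{Price of Equality (Main Theorem~\ref{mt:C}).}
As in~\cite{FGPS}, we divide the agents into groups that can be paid equally.
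Their adaptive buckets, counted by the AM--GM inequality, are replaced by
geometric classes with ratio $L$. These give $O(L+\log_L n)$ groups by a direct
count.

\subsection{Related Work}

\paragraph{Combinatorial Team Contracts.}
Constant approximations for unconstrained contracts were obtained
in~\cite{DEFK23} for binary actions and in~\cite{DEFK25} for combinatorial
actions. The constants for submodular rewards and binary actions were improved
in~\cite{FSS}. Our toolbox distills arguments from this literature.
Lemma~\ref{lem:cost} is the computation behind the scaling-for-existence lemma
of~\cite{DEFKbb}, and goes back to~\cite{DEFK23}. Lemma~\ref{lem:reward} uses the
deviation with which the proof of the doubling lemma~\cite{DEFK25,FGPS} begins.
Lemma~\ref{lem:mono} is the usual argument that higher pay raises the reward,
with an error term; a related large-agent argument appears in~\cite{DEFK25}. For
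subadditive rewards, \cite{EFMS} gives an $O(\sqrt n)$-approximation by equal-pay
contracts, so Main Theorem~\ref{mt:B} is tight up to a factor $O(\sqrt{\log n})$.

\paragraph{Fair Contracts.}
The closest work is~\cite{FGPS}. For binary actions and submodular rewards,
\cite{CCL} approximates optimal fair contracts with the help of equal-pay ones,
and \cite{DLS} gives nearly tight bounds on the price of equality.

\paragraph{Single-Agent Contracts.}
Our grid of payments is a coarse version of the one in the FPTAS
of~\cite{DEFK25}. As there, its range comes from the comparison of welfare and
profit in~\cite{DRT}, which we reprove. Value queries alone give no constant
approximation for a single agent with submodular rewards unless
$\mathrm P=\mathrm{NP}$~\cite{EFS}.

\paragraph{Submodular Maximization with Costs.}
Comparing an element's marginal value with a multiple of its cost is the idea of
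the cost-scaled greedy algorithm of~\cite{NET} and the threshold algorithm
of~\cite{KMFK}. We combine it with the classical greedy analysis of~\cite{NWF}.

\section{Model and Preliminaries}\label{sec:model}

\subsection{The Multi-Agent Combinatorial-Actions Setting}

The agents $A=[n]$ own disjoint non-empty action sets $T_1,\dots,T_n$, whose
union $T$ has size $m$. Actions are \emph{binary} if $|T_i|=1$ for all $i$.
Action $j$ costs $c_j\ge0$. For any vector $x$ we write $x(S)=\sum_{j\in S}x_j$.
The reward function $f:2^T\to[0,1]$ is monotone, with $f(\emptyset)=0$. For a
profile $S\subseteq T$ and a set $G\subseteq A$, let
\[
S_i=S\cap T_i,\qquad S_{-i}=S\setminus T_i,\qquad S_G=\bigcup_{i\in G}S_i,
\qquad A(S)=\{i:S_i\ne\emptyset\}.
\]

\paragraph{Utilities and Equilibrium.}
Under a contract $\alpha\in[0,1]^A$ and a profile $S$, agent $i$ has utility
$\alpha_if(S)-c(S_i)$, and the principal has \emph{profit} $(1-\alpha(A))f(S)$.
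The profile is an \emph{equilibrium}, written $S\in\NE(\alpha)$, if no agent $i$
gains by replacing $S_i$ with another subset of $T_i$. The \emph{equal-pay}
contract $\eq tG$ pays $t$ to each agent of $G$ and nothing to the others. Let
$\OPT$ be the largest profit over all equal-pay contracts and their equilibria.
The maximum is attained, because for each of the finitely many pairs $(G,S)$, the
values $t\in[0,1]$ with $S\in\NE(\eq tG)$ form a closed set.

Let $Z=\{j\in T:c_j=0\}$. In an equilibrium, an unpaid agent takes only actions
from $Z$.

\paragraph{Reward Functions and Access Oracles.}
Write $f(R\mid S)=f(R\cup S)-f(S)$, and omit braces around single actions. The
function $f$ is \emph{submodular} if $f(j\mid S)$ is non-increasing in $S$. In
that case $f(\cdot\mid S)$ is subadditive for each $S$. The function is
\emph{XOS} if for each $S$ there is an additive $a\le f$ with $a(S)=f(S)$.
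Submodular functions are XOS: order $S$, give each of its actions its marginal
reward over its predecessors, and give other actions zero. XOS functions are
subadditive. A \emph{value query} returns $f(S)$. A \emph{demand query} with
prices $p\in\mathbb R^T$ returns a \emph{demand set}, that is, a maximizer of
$f(S)-p(S)$, with ties broken by an arbitrary fixed rule.

\subsection{Toolbox}

We start with the potential function of~\cite{DEFK25}. It shows in particular
that every equal-pay contract has an equilibrium.

\begin{observation}\label{obs:pot}
Every maximizer of $tf(S)-c(S)$ over $S\subseteq T_G$ is an equilibrium of
$\eq tG$.
\end{observation}
\begin{proof}
A deviation by an agent of $G$ changes his utility and this objective by the same
amount. The other agents are unpaid, so doing nothing is optimal for them.
\end{proof}

\begin{lemma}[Equilibria Are Cheap]\label{lem:cost}
Let $f$ be XOS and $S\in\NE(\alpha)$. If $\alpha_i\le t$ for all $i\in G$, then
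$c(S_G)\le tf(S_G)$.
\end{lemma}
\begin{proof}
Take an additive $a\le f$ with $a(S)=f(S)$. An agent $i\in G$ does not gain by
doing nothing, so $c(S_i)\le t\,(f(S)-f(S_{-i}))\le t\,a(S_i)$. Sum over $G$ and
use $a(S_G)\le f(S_G)$.
\end{proof}

\begin{lemma}[Cheap Profiles Guarantee Reward]\label{lem:reward}
Let $f$ be submodular, $U\subseteq T$ and $\tau\in(0,1]$. Every equilibrium $E$
of $\eq\tau{A(U)}$ has $f(E)\ge f(U)-c(U)/\tau$.
\end{lemma}
\begin{proof}
An agent $i\in A(U)$ does not gain by adding $U_i$ to his actions, so
$\tau f(U_i\mid E)\le c(U_i)$. Hence
$f(U)\le f(E)+\sum_{i\in A(U)}f(U_i\mid E)\le f(E)+c(U)/\tau$.
\end{proof}

\begin{lemma}[Raising One Share]\label{lem:mono}
Let $f$ be subadditive, $S\in\NE(\alpha)$ and $E\in\NE(\beta)$. For every agent
$i$,
\[
(\beta_i-\alpha_i)\,(f(S)-f(E))\le f(S_{-i})+f(E_{-i}).
\]
\end{lemma}
\begin{proof}
If agent $i$ deviates from $S$ to $E_i$, the reward is at least
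$f(E_i)\ge f(E)-f(E_{-i})$. Since $\alpha_i\le1$, this gives the first inequality
below, and the second is symmetric:
\begin{align*}
\alpha_if(S)-c(S_i)&\ge\alpha_if(E)-f(E_{-i})-c(E_i),\\
\beta_if(E)-c(E_i)&\ge\beta_if(S)-f(S_{-i})-c(S_i).
\end{align*}
Adding them proves the lemma.
\end{proof}

\section{Constant-Factor Approximation for Submodular Rewards}\label{sec:approx}

Throughout this section $f$ is submodular.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} runs in polynomial time and returns an equal-pay
contract whose profit is at least $\OPT/608$ in every equilibrium. It makes
$O(nm^2)$ value and demand queries. With binary actions, value queries suffice.
\end{theorem}

The algorithm lists candidate contracts, each with a \emph{score} that bounds its
profit from below. Its single-agent candidates use the grid
\[
\Delta=\bigl\{2^{-r}\eps_j:\ j\in T,\ f(j)>c_j,\ r=1,\dots,2m\bigr\},
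\qquad\text{where }\eps_j=1-c_j/f(j).
\]

\begin{algorithm}[ht]
\caption{A $608$-approximation to the optimal equal-pay contract}\label{alg:main}
\For(\tcp*[f]{team candidates}){$k=1,\dots,n$}{
  $\sigma\gets2/(3k)$ and $V\gets\emptyset$\;
  \For{each of $k$ rounds}{
    \For{each agent $i$}{
      $V^i\gets V$\;
      scan $T_i$ once, adding $j$ to $V^i$ whenever
      $c_j\le\sigma f(j\mid V^i)$\;
    }
    $V\gets$ a set $V^i$ of largest reward\;
  }
  $U^k\gets V$\;
  list $\eq{5/(6k)}{A(U^k)}$ with score $f(U^k)/30$\;
}
\For(\tcp*[f]{single-agent candidates}){$i\in A$ and $\delta\in\Delta$}{
  $B\gets$ a maximizer of $(1-\delta)f(B)-c(B)$ over
  $B\subseteq T_i$\label{line:demand}\;
  list $\eq{1-\delta/2}{\{i\}}$ with score $\delta f(B)/2-f(Z)$\;
}
\Return a listed contract of largest score\;
\end{algorithm}

Line~\ref{line:demand} is one demand query, with prices $c_j/(1-\delta)$ on $T_i$
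and $2$ elsewhere. If $|T_i|=1$, one value query does the job. All other steps use
value queries. Since $n\le m$ and $|\Delta|\le2m^2$, the claims about time and
queries follow.

\subsection{Team Candidates}

\begin{lemma}\label{lem:greedy}
Fix $k$, and let $U=U^k$ and $\sigma=2/(3k)$. Then $|A(U)|\le k$ and
$c(U)\le\sigma f(U)$. Moreover, every $R\subseteq T$ satisfies
\[
f(R)-c(R)/\sigma\ \le\ \bigl(1+|A(R)|/k\bigr)\,f(U).
\]
\end{lemma}
\begin{proof}
Each round adds actions of one agent, and each added action costs at most
$\sigma$ times the reward it adds. This proves the first two claims.

Some round raises the reward by at most $f(U)/k$. Let $V$ be the set at the start
of that round, and let $V^1,\dots,V^n$ be the results of its scans. By the greedy
choice, $f(V^i\mid V)\le f(U)/k$ for every $i$. Each $j\in T_i\setminus V^i$ was
rejected, so $f(j\mid V^i)\le c_j/\sigma$ by submodularity. Therefore
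\[
f(R_i\mid V)\le f(V^i\mid V)+f(R_i\mid V^i)\le f(U)/k+c(R_i)/\sigma .
\]
Substitute this into $f(R)\le f(V)+\sum_{i\in A(R)}f(R_i\mid V)$ and use
$f(V)\le f(U)$.
\end{proof}

\subsection{Single-Agent Candidates}

\begin{lemma}\label{lem:grid}
If $\OPT>0$ is attained by $\eq{1-\eps}{\{i\}}$, then some $\delta\in\Delta$ lies
in $[\eps/4,\eps/2]$.
\end{lemma}
\begin{proof}
Let $S$ be an equilibrium with $\eps f(S)=\OPT$, and choose $j\in S$ with $f(j)$
largest, so that $0<f(S)\le mf(j)$. The owner $i'$ of $j$ is paid at most
$1-\eps$ and does not gain by dropping $j$. Hence $c_j\le(1-\eps)f(j)$, that is,
$\eps_j\ge\eps>0$.

The function $u(x)=\max_{B\subseteq T_{i'}}(xf(B)-c(B))$ on $[0,1]$ has $u(0)=0$
and at most $2^m$ linear pieces. If $B$ is the maximizer on a piece $[a,b]$, then
$B$ is an equilibrium of $\eq a{\{i'\}}$ by Observation~\ref{obs:pot}. Thus
$u(b)-u(a)\le(1-a)f(B)\le\OPT$. Summing over the pieces,
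\[
\eps_jf(j)=f(j)-c_j\le u(1)\le2^m\,\OPT\le2^mm\,\eps f(j).
\]
So $\eps\le\eps_j\le2^{2m-1}\eps$. Take $\delta=2^{-r}\eps_j$ for the least
$r\ge1$ with $2^{-r}\eps_j\le\eps/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We first check that each candidate earns at least its score in every equilibrium
$E$. A team candidate pays at most $5/6$ in total, and Lemmas~\ref{lem:reward}
and~\ref{lem:greedy} give
\[
f(E)\ge f(U^k)-\tfrac{6k}5\cdot\tfrac2{3k}\,f(U^k)=f(U^k)/5 .
\]
Its profit is therefore at least $f(U^k)/30$. For a single-agent candidate, $B$ is
an equilibrium of $\eq{1-\delta}{\{i\}}$ by Observation~\ref{obs:pot}. As
$B_{-i}=\emptyset$ and $E_{-i}\subseteq Z$, Lemma~\ref{lem:mono} gives
$(\delta/2)(f(B)-f(E))\le f(Z)$. So the profit $\delta f(E)/2$ is at least the
score.

Let $\Lambda\ge0$ be the largest score. It remains to show that
$\OPT\le608\Lambda$. Lemma~\ref{lem:greedy} with $k=n$ and $R=Z$ gives
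\[
f(Z)\le2f(U^n)\le60\Lambda .
\]
Assume $\OPT>0$, and let it be attained by $\eq tG$ and an equilibrium $S$. Then
$t|G|<1$. We may take $G\neq\emptyset$, since the zero contract is $\eq0{\{1\}}$.

\emph{Case 1: $|G|\ge2$.} Let $k=\lfloor|G|/2\rfloor$, so that $2k\le|G|\le3k$.
Lemma~\ref{lem:cost} gives $c(S_G)\le f(S_G)/(2k)$. By Lemma~\ref{lem:greedy}
with $R=S_G$,
\[
\tfrac14f(S_G)\le f(S_G)-\tfrac{3k}2\,c(S_G)\le4f(U^k)\le120\Lambda .
\]
Hence $\OPT\le f(S)\le f(S_G)+f(Z)\le540\Lambda$.

\emph{Case 2: $G=\{i\}$.} Let $\eps=1-t$, take $\delta$ from
Lemma~\ref{lem:grid}, and let $B$ be the set computed for $(i,\delta)$.
Lemma~\ref{lem:mono} gives $(\eps-\delta)(f(S)-f(B))\le f(Z)$. Since
$\eps-\delta\ge\eps/2$ and $\eps\le4\delta$,
\[
\OPT=\eps f(S)\le4\delta f(B)+2f(Z)
=8\bigl(\delta f(B)/2-f(Z)\bigr)+10f(Z)\le608\Lambda .\qedhere
\]
\end{proof}

\begin{remark}
The team candidates alone also recover the value-query guarantee
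of~\cite[Theorem~3.4]{FGPS}. Let $\Lambda'$ be their largest score. Let $S$ be an
equilibrium of an equal-pay contract of total payment at most $1$, with
$f(S_i)\le f(S)/32$ for all $i$. If two or more agents are paid, the argument of
Case~1 gives $f(S)\le540\Lambda'$. Otherwise $f(S)\le f(S)/32+f(Z)$, so
$f(S)\le62\Lambda'$.
\end{remark}

\section{Hardness for XOS Rewards}

\begin{theorem}\label{thm:xos}
Fix $b\ge1$, and consider a possibly randomized algorithm that makes at most
$n^b$ value and demand queries and outputs a contract. For all large $n$ there is
an XOS instance with $n$ agents and at most $n^2$ actions on which its expected
profit, in the best equilibrium, is $O_b(\sqrt{\log n/n})\cdot\OPT$, where
$\OPT>0$.
\end{theorem}

Here the output is unconstrained and the benchmark is equal-pay, so the bound
applies to both problems.

Let $d=\lceil2(b+2)\ln n\rceil$, $q=\lfloor\sqrt{n/(4d)}\rfloor\ge2$ and $k=qd$.
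Each agent has $q$ actions, each of cost $1/(2k)$. Fix $k$ disjoint blocks of $4q$
agents, and form $G$ by picking one agent from each block, uniformly and
independently. For $S\ne\emptyset$ define
\[
f_0(S)=\max\{|A(S)|,\,k+1\},\qquad f_G(S)=\max\{f_0(S),\,|S_G|\},
\]
and let both vanish on $\emptyset$. They are maxima of submodular functions, hence
XOS. Dividing all rewards and costs by $n$ puts the rewards in $[0,1]$; we omit
this scaling.

Say that $x\in[0,1]^A$ \emph{reveals} $G$ if $q\,x(G)\ge\max\{x(A),k\}$.

\begin{lemma}\label{lem:tail}
A fixed $x\in[0,1]^A$ reveals $G$ with probability at most $e^{-d/2}$.
\end{lemma}
\begin{proof}
Let $y=\max\{x(A),k\}/q\ge d$. The variable $x(G)$ is a sum of independent
variables in $[0,1]$, and its mean is at most $x(A)/(4q)\le y/4$. Since
$e^z\le1+2z$ on $[0,1]$, we have $\mathbb E\,e^{x(G)}\le e^{y/2}$. Markov's
inequality gives $\Pr[x(G)\ge y]\le e^{-y/2}$.
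\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xos}]
Under $f_G$ and $\eq{1/(2k)}G$, the profile $T_G$ is an equilibrium. Indeed, an
agent who drops $s\le q$ actions lowers the reward from $qk$ to $qk-s\ge k+1$,
and is indifferent. So $\OPT\ge qk/2$.

Fix the algorithm's coins and run it on $f_0$. We attach a vector $x$, which does
not depend on $G$, to each query and to the output.

\emph{A value query $S\neq\emptyset$.} Let $x$ be the indicator of $A(S)$. If $x$
does not reveal $G$, then $|S_G|\le q\,x(G)<f_0(S)$, so $f_G(S)=f_0(S)$.

\emph{A demand query $p$.} We may assume $p\ge0$: by monotonicity, the demand sets
at $p$ are those demand sets at $\max\{p,0\}$ that contain all negatively priced
actions. Let $x_i=\max\{0,1-\min_{j\in T_i}p_j\}$ and $D=\max_S(f_0(S)-p(S))$.
Suppose $x$ does not reveal $G$. We claim that $|S_G|-p(S)<D$ for all
$S\ne\emptyset$, so that $f_G$ and $f_0$ have the same demand sets. If $x=0$, then
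any $j\in S$ gives $|S_G|-p(S)\le1-p_j<f_0(j)-p_j\le D$. If $x\neq0$, buying one
action of price below $1$ shows $D\ge k$, and buying the cheapest action of each
agent with $x_i>0$ shows $D\ge x(A)$. Thus $|S_G|-p(S)\le q\,x(G)<D$.

\emph{The output $\alpha$.} We may assume $\alpha(A)\le1$, since replacing any
other output by the zero contract does not lower the profit. Let $x$ be the
indicator of $H=\{i:\alpha_i\ge1/(2k)\}$, and note that $|H|\le2k$. Let $S$ be an
equilibrium under $f_G$. If $|S|\ge2$, dropping one action lowers the reward by at
most $1$, so $A(S)\subseteq H$. If $|S|\le1$, the reward is at most $k+1$. In both
cases $f_G(S)\le\max\{2k,q\,x(G)\}$. This is at most $qk$ for every such $\alpha$,
and at most $2k$ if $x$ does not reveal $G$.

If none of these vectors reveals $G$, the run on $f_G$ equals the run on $f_0$ and
earns at most $2k$. By Lemma~\ref{lem:tail}, the expected profit is at most
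$2k+(n^b+1)e^{-d/2}qk\le3k$. Averaging over the coins, some fixed $G$ gives
expected profit at most $3k\le(6/q)\OPT$.
\end{proof}

\section{Price of Equality}

The price of equality of an instance is its optimal unconstrained profit divided
by $\OPT$.

\subsection{Lower Bound for Additive Rewards}

The following is a version of the harmonic example of~\cite{FGPS} with geometric
levels.

\begin{proposition}\label{prop:lower}
For every $n\ge8$, some instance with $n$ agents, additive rewards and binary
actions has price of equality $\Omega(\log n/\log\log n)$.
\end{proposition}
\begin{proof}
Let $L$ be the largest integer with $2L^L\le n$, so $L=\Theta(\log n/\log\log n)$.
For $r=1,\dots,L$, level $r$ has $L^r$ agents, each with reward $v_r=L^{-r-1}$ and
cost $v_r^2/2$. The remaining agents have reward $0$. An agent of level $r$ is
willing to work exactly when his share is at least $v_r/2$. Paying these shares
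costs $1/2$ in total and yields profit $1/2$.

Now take an equal-pay contract with share $t$ and positive profit, and let $r$ be
the first level with $v_r/2\le t$. Earlier levels do not work, and level $r$
contributes at most $1/L$. At most $2/v_r$ agents are paid, so later levels
contribute at most $2v_{r+1}/v_r=2/L$. Hence $\OPT\le3/L$.
\end{proof}

\subsection{Upper Bound for XOS Rewards}

\begin{theorem}\label{thm:poe}
If $f$ is XOS, then every contract $\alpha$ and every $S\in\NE(\alpha)$ have
profit $O(\log n/\log\log n)\cdot\OPT$.
\end{theorem}
\begin{proof}
Assume $\alpha(A)\le1$. Fix an integer $L\ge2$, and let $h=\lceil\log_Ln\rceil$
and $t_r=1/(2L^r)$. For $0\le r<h$, split the agents with
$t_{r+1}<\alpha_i\le t_r$ into full groups of size $L^r$ and at most one smaller
group. The agents with $\alpha_i\le t_h$ form one more group. A full group receives
more than $L^rt_{r+1}=1/(2L)$ in total, so the number of groups is at most
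$N=2L+h+1$.

For each group $G$ there is an $r$ with $|G|\le L^r$ and $\alpha_i\le t_r$ on $G$.
The contract $\eq{3t_r/2}G$ pays at most $3/4$ in total. By
Observation~\ref{obs:pot} and Lemma~\ref{lem:cost}, it has an equilibrium with
reward at least $f(S_G)-2c(S_G)/(3t_r)\ge f(S_G)/3$. Thus $f(S_G)\le12\,\OPT$.

If the groups cover all agents, then $f(S)\le12N\cdot\OPT$. Otherwise they miss
exactly one agent $i$, with $\alpha_i>1/2$, and $f(S_{-i})\le12N\cdot\OPT$. Let
$\delta=(1-\alpha_i)/2$, and let $B\subseteq T_i$ be an equilibrium of
$\eq{1-\delta}{\{i\}}$. By Lemma~\ref{lem:mono},
\[
(1-\alpha(A))f(S)\le2\delta f(S)\le2\delta f(B)+2f(S_{-i})\le(2+24N)\,\OPT .
\]
Choosing $L=2+\lfloor\sqrt{\ln n}\rfloor$ gives $N=O(\log n/\log\log n)$.
\end{proof}

\end{document}
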